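\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Complete reducibility without the Centre Conjecture]
{Complete reducibility and separable field extensions, without the Centre Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bate, Martin and R\"ohrle proved that Serre's $G$-complete reducibility is
invariant under separable field extensions. Their proof uses Tits' Centre
Conjecture, which was established by a long case-by-case analysis. We give a
short uniform proof, using only the basic structure theory of reductive groups
and the Birkhoff factorization of a matrix of rational functions.
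\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a field $k$. Following Serre
\cite{Se}, a subgroup $H$ of $G$ is \emph{$G$-completely reducible}
(\emph{$G$-cr}) \emph{over $k$} if every parabolic $k$-subgroup of $G$
containing $H$ has a Levi $k$-subgroup containing $H$. We reprove the following
theorem, which answers a question of Serre.

\begin{thm}[Bate--Martin--R\"ohrle \cite{BMR10}]\label{main}
Let $k_1/k$ be a separable field extension and let $H$ be a $k$-defined
subgroup of $G$. Then $H$ is $G$-cr over $k$ if and only if it is $G$-cr over
$k_1$.
\end{thm}

\subsection*{Previous proofs}
Perfect fields were treated in \cite[Thm.~5.8]{BMR05}. Descent from $k_1$ to
$k$ was proved by Bate, Martin, R\"ohrle and Tange \cite[Thm.~5.11]{BMRT},
using geometric invariant theory. The hard direction is ascent from $k$ to
$k_1$. In \cite{BMR10} it is deduced from Tits' Centre Conjecture for spherical
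buildings, which was proved type by type by M\"uhlherr and Tits \cite{MT}, Leeb
and Ramos-Cuevas \cite{LR}, and Ramos-Cuevas \cite{RC}.

Later work gives uniform arguments under extra hypotheses. M\"uhlherr and Weiss
\cite{MW} reproved the Centre Conjecture for chamber subcomplexes. Bate, Herpel,
Martin and R\"ohrle \cite[Thm.~5.7, Cor.~9.7]{BHMR17} proved ascent by means of
optimal destabilizing cocharacters, under a rationality hypothesis on the
centralizer $C_G(H)$. Their treatment of general subcomplexes in \cite{BHMR15}
again uses the Centre Conjecture. I know of no earlier proof of
Theorem~\ref{main} in full that avoids it.

\subsection*{What is new}
The new ingredient is Proposition~\ref{key}, a one-page matrix computation which
replaces the Centre Conjecture. Ascent follows from it in a few lines. The
resulting proof uses no buildings, no geometric invariant theory, no optimal
cocharacters and no classification, and it makes no assumption on $C_G(H)$ or on
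the characteristic. We prove both directions. We also treat transcendental
separable extensions, whereas the proof in \cite{BMR10} is written for algebraic
ones. Only textbook facts are quoted; even the Birkhoff factorization is proved,
in the appendix.

The idea is as follows. Suppose that $H$ lies in the parabolic subgroup of a
cocharacter $\lambda$ defined over a finite separable extension $k(a)$. Modify
the trivial $G$-bundle on $\mathbb P^1$ at each Galois conjugate of the point
$a$, using the corresponding conjugate of $\lambda$. The new bundle is defined
over $k$, and $H$ acts on it. Its Harder--Narasimhan flag at $\infty$ therefore
gives a parabolic $k$-subgroup containing $H$. The device of encoding several
filtrations in one bundle on a curve is familiar from Faltings and W\"ustholz
\cite{FW}. No theory of bundles is needed below.

\section{Classical facts}

In this section $K$ is a separably closed field containing $k$, so $G$ is split
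over $K$. Cocharacters, tori, parabolic subgroups and Levi subgroups are
understood to be defined over $K$.

A cocharacter $\lambda$ of $G$ determines a parabolic subgroup
$P_\lambda=L_\lambda\ltimes U_\lambda$, where $L_\lambda$ is the centralizer of
$\lambda$ and $U_\lambda$ is the unipotent radical. An element $x\in G(K)$ lies
in $P_\lambda$ if and only if $\lambda(t)x\lambda(t)^{-1}\in G(K[t])$. The value
at $t=0$ is then $c_\lambda(x)$, where $c_\lambda\colon P_\lambda\to L_\lambda$
is the projection. We have $P_\lambda\cap P_{-\lambda}=L_\lambda$. We use the
following facts; see \cite[\S\S14, 20, 21]{Bo} and \cite[\S\S8.4, 15.1]{Sp}.

\begin{itemize}
\item[(F1)] Every parabolic subgroup $P$ equals $P_\lambda$ for some $\lambda$,
which can be chosen in any given maximal torus of $P$. Any two parabolic
subgroups contain a common maximal torus.
\item[(F2)] The Levi subgroups of $P_\lambda$ are the groups
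$uL_\lambda u^{-1}$ with $u\in U_\lambda(K)$. Every maximal torus of $P_\lambda$
lies in one of them. Note that $H\subseteq uL_\lambda u^{-1}$ implies
$c_\lambda(H)=u^{-1}Hu$.
\item[(F3)] If $R$ is a parabolic subgroup of $L_\lambda$, then $RU_\lambda$ is
a parabolic subgroup of $G$.
\item[(F4)] Relative to a maximal torus of $L_\lambda$, the group $U_\lambda(K)$
is the product of its root groups, taken in any order.
\end{itemize}

Call a subgroup of $L_\lambda$ \emph{irreducible in $L_\lambda$} (over $K$) if
it lies in no proper parabolic subgroup of $L_\lambda$. The next lemma is due to
Serre \cite[Props.~3.2, 3.3]{Se}.

\begin{lem}\label{irr}
Let $H$ be a subgroup of $G(K)$.
\begin{itemize}
\item[(a)] If $P_\lambda$ is minimal among the parabolic subgroups containing
$H$, then $c_\lambda(H)$ is irreducible in $L_\lambda$.
\item[(b)] If $H\subseteq L_\lambda$ is irreducible in $L_\lambda$, then $H$ is
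$G$-cr over $K$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from (F3). For (b), let $Q\supseteq H$ be parabolic. By
(F1) and (F2) we can write $Q=uP_\nu u^{-1}$, with $u\in U_\lambda(K)$ and $\nu$
a cocharacter of $L_\lambda$. By (F4), $u$ is an element of
$U_\lambda\cap U_{-\nu}$ times an element of $P_\nu$, so we may assume that
$u\in U_\lambda\cap U_{-\nu}$.

Since $P_\nu$ is closed and normalized by $\lambda$, we have
$H=c_\lambda(u^{-1}Hu)\subseteq P_\nu$. By irreducibility, the parabolic
subgroup $L_\lambda\cap P_\nu$ of $L_\lambda$ is all of $L_\lambda$; that is,
$\nu$ is central in $L_\lambda$. Hence $H\subseteq P_{-\nu}=uP_{-\nu}u^{-1}$.
So $H$ lies in $u(P_\nu\cap P_{-\nu})u^{-1}=uL_\nu u^{-1}$, a Levi subgroup of
$Q$.
\end{proof}

Let $F=K(z)$ be the field of rational functions. For $a\in K\cup\{\infty\}$, let
$\OO_a\subset F$ be the ring of functions with no pole at $a$.

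\begin{lem}[Birkhoff factorization]\label{birk}
Every element of $G(F)$ can be written as $b\,\mu(z)^{-1}p$, where
$b\in G(\OO_\infty)$, $b(\infty)=1$, $\mu$ is a cocharacter of $G$, and
$p\in G(K[z])$.
\end{lem}

This is the matrix form of the Grothendieck--Harder theorem on bundles over
$\mathbb P^1$ \cite{Gr,Ha}; see the appendix for a proof. Applying it with the
coordinate $(z-a)^{-1}$ in place of $z$ gives
\begin{equation}\label{local}
G(F)=G(\OO_a)\cdot G\bigl(K[z,(z-a)^{-1}]\bigr)\qquad\text{for all }a\in K.
\end{equation}

\section{The key proposition}

From now on $K$ is a separable closure of $k$, and $\Gamma=\Gal(K/k)$. Recall
that the $K$-points of a smooth $K$-group are Zariski dense, and that the closure
of a $\Gamma$-stable subgroup of $G(K)$ is a $k$-defined subgroup
\cite[AG.13.3, AG.14.4]{Bo}.

\begin{prop}\label{key}
Let $H$ be a $\Gamma$-stable subgroup of $G(K)$, and let $\lambda$ be a
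$K$-cocharacter with $H\subseteq P_\lambda$. Then there are a $K$-cocharacter
$\mu$ and a $G(K)$-conjugate $H'$ of $c_\lambda(H)$ such that
\begin{itemize}
\item[(i)] $P_\mu$ is defined over $k$ and contains $H$;
\item[(ii)] $H'\subseteq P_\mu$ and $c_\mu(H')=c_\mu(H)$.
\end{itemize}
\end{prop}

\begin{proof}
By the primitive element theorem, $\lambda$ is defined over $k(a)$ for some
$a\in K$. Let $(a_1,\lambda_1),\dots,(a_n,\lambda_n)$ be the distinct
$\Gamma$-conjugates of the pair $(a,\lambda)$. The points $a_r$ are distinct,
since an element of $\Gamma$ fixing $a$ fixes $\lambda$. Also
$H\subseteq P_{\lambda_r}$ for all $r$, since $H$ is $\Gamma$-stable. Put
$A=K[z,(z-a_1)^{-1},\dots,(z-a_n)^{-1}]$.

\medskip\noindent\emph{Construction of $\mu$.}
Using \eqref{local}, choose successively $g_r\in G(K[z,(z-a_r)^{-1}])$ for
$r=1,\dots,n$ so that
\[
\lambda_r(z-a_r)\,g_1\cdots g_r\in G(\OO_{a_r}).
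\]
Write $g_1\cdots g_n=b\,\mu(z)^{-1}p$ as in Lemma~\ref{birk}, and put
$g=g_1\cdots g_np^{-1}$. The factors $g_{r+1},\dots,g_n,p^{-1}$ lie in
$G(\OO_{a_r})$, so
\begin{equation}\label{g}
g=b\,\mu(z)^{-1}\in G(A),\qquad
\lambda_r(z-a_r)\,g\in G(\OO_{a_r})\quad\text{for all }r.
\end{equation}
Fix a closed embedding $G\subseteq\GL_N$ over $k$. Write $K^N=\bigoplus_j V_j$,
where $\mu(t)$ acts on $V_j$ by $t^j$. Then $P_\mu(K)$ is the stabilizer in
$G(K)$ of the subspaces $V_{\ge m}=\bigoplus_{j\ge m}V_j$, and $c_\mu$ takes a
matrix to its block diagonal part.

\medskip\noindent\emph{Proof of (i).}
Consider the set of column vectors
\[
M=\{\,s\in A^N:\ \lambda_r(z-a_r)\,s\in\OO_{a_r}^N\text{ for all }r\,\}.
\]
It is stable under $\Gamma$, acting on coefficients, because $\Gamma$ permutes
the pairs $(a_r,\lambda_r)$. It is stable under $H$, because
$\lambda_r(z-a_r)\,h\,\lambda_r(z-a_r)^{-1}\in G(K[z])$ for $h\in H$. By
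\eqref{g}, a vector $s$ lies in $M$ if and only if $g^{-1}s$ lies in $A^N$ and
has no pole at any $a_r$. Thus
\begin{equation}\label{M}
M=g\cdot K[z]^N.
\end{equation}
So the elements of $M$ are the vectors $s=g\sum_j v_j$, with $v_j\in V_j[z]$
arbitrary polynomials. For an integer $m$, the vector
\[
z^ms=b\sum_j z^{m-j}v_j
\]
has no pole at $\infty$ exactly when $\deg v_j\le j-m$ for all $j$; for $j<m$
this means $v_j=0$. Since $b(\infty)=1$, it follows that
\[
V_{\ge m}=\{\,(z^ms)(\infty):\ s\in M,\ z^ms\in\OO_\infty^N\,\}.
\]
The right-hand side is stable under $\Gamma$ and under $H$, because $M$ is.
Hence $P_\mu(K)$ is $\Gamma$-stable and contains $H$. This proves (i).

\medskip\noindent\emph{Proof of (ii).}
Let $h\in H$ and put $q=g^{-1}hg$. Since $hM=M$, \eqref{M} shows that
$q\in G(K[z])$. Write $q_{ij}$ and $h_{ij}$ for the blocks of $q$ and $h$ that
map $V_j$ to $V_i$. The matrix
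\[
\mu(z)^{-1}q\,\mu(z)=b^{-1}hb
\]
has blocks $z^{j-i}q_{ij}$, and it takes the finite value $h$ at $\infty$. As
the $q_{ij}$ are polynomials, this forces $q_{ij}=0$ for $i<j$ and
$q_{ii}=h_{ii}$. In particular,
\[
q(a)\in P_\mu\qquad\text{and}\qquad c_\mu(q(a))=c_\mu(h).
\]
On the other hand, $y=\lambda(z-a)\,g$ lies in $G(\OO_a)$ by \eqref{g}, and
$q=y^{-1}\lambda(z-a)\,h\,\lambda(z-a)^{-1}y$. Setting $z=a$ gives
\[
q(a)=y(a)^{-1}c_\lambda(h)\,y(a).
\]
So (ii) holds with $H'=y(a)^{-1}c_\lambda(H)\,y(a)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $H(K)$ is dense in $H$, a closed subgroup contains $H$ if and only if it
contains $H(K)$. We therefore replace $H$ by $H(K)$, a $\Gamma$-stable subgroup
of $G(K)$.

\subsection*{Ascent from $k$ to $K$}
Suppose that $H$ is $G$-cr over $k$. Choose $P_\lambda$ minimal among the
parabolic $K$-subgroups containing $H$, and take $\mu$ and $H'$ from
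Proposition~\ref{key}. By Lemma~\ref{irr}, $c_\lambda(H)$ is $G$-cr over $K$,
and hence so is its conjugate $H'$. Thus $H'$ lies in a Levi $K$-subgroup of
$P_\mu$. The group $H$ also lies in one, because $P_\mu$ is defined over $k$.
By (F2), both $H$ and $H'$ are $G(K)$-conjugate to $c_\mu(H)=c_\mu(H')$. So $H$
is $G(K)$-conjugate to $H'$, and is therefore $G$-cr over $K$.

\subsection*{Descent from $K$ to $k$}
We use a rational maximal torus of a centralizer, an idea from \cite{BMRT}.
Suppose that $H$ is $G$-cr over $K$, and let $P\supseteq H$ be a parabolic
$k$-subgroup. By (F1) and (F2), $P=P_\lambda$ for a $K$-cocharacter $\lambda$
centralizing $H$. Let $C$ be the closure of the centralizer of $H$ in $P(K)$.
This is a $k$-defined subgroup of $P$ which centralizes $H$ and contains the
image of $\lambda$. It has a maximal torus $S$ defined over $k$
\cite[18.2]{Bo}.

Conjugating $\lambda$ by an element of $C(\bar k)$ does not change $P_\lambda$,
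so we may assume that $\lambda$ is a cocharacter of $S$. It is still defined over
$K$, since $S$ splits over $K$. Its finitely many $\Gamma$-conjugates are
cocharacters of $S$, and each has parabolic subgroup $P$. So each root of a
maximal torus of $G$ containing $S$ has the same sign (positive, zero or
negative) on all of them. Their sum $\nu$ therefore satisfies $P_\nu=P$. As
$\nu$ is defined over $k$ and centralizes $H$, the group $L_\nu$ is a Levi
$k$-subgroup of $P$ containing $H$.

\medskip
This proves the theorem when $k_1/k$ is algebraic, for then $k$ and $k_1$ have
the same separable closure.

\subsection*{Arbitrary separable extensions}
Let $K_1$ be a separable closure of $k_1$, and take $K\subseteq K_1$. By what we
have proved, it suffices to compare $K$ with $K_1$. The extension $K_1/K$ is
separable, since $K_1/k$ is separable and $K/k$ is algebraic.

A $K$-scheme of finite type with a $K_1$-point has a $K$-point. Indeed, the
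reduced closure of the image of the $K_1$-point has function field contained in
$K_1$, hence separable over $K$. So it has a nonempty smooth open subscheme, and
this has a $K$-point because $K$ is separably closed. In particular, for closed
$K$-subgroups $X$ and $Y$ of $G$:
\begin{equation}\label{spec}
\text{if }x^{-1}Hx\subseteq Y\text{ for some }x\in X(K_1),
\text{ then the same holds for some }x\in X(K),
\end{equation}
because the conditions $x^{-1}hx\in Y$, for $h\in H$, are polynomial equations
in $x$ over $K$.

Suppose that $H$ is $G$-cr over $K_1$, and let $P_\lambda\supseteq H$ with
$\lambda$ defined over $K$. By (F2) and \eqref{spec}, with $X=U_\lambda$ and
$Y=L_\lambda$, the group $H$ lies in a Levi $K$-subgroup of $P_\lambda$. So $H$
is $G$-cr over $K$.

Conversely, suppose that $H$ is $G$-cr over $K$. A parabolic $K$-subgroup minimal
among those containing $H$ can then be written as $P_\lambda$ with
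$H\subseteq L_\lambda$. By Lemma~\ref{irr}(a), $H$ is irreducible in $L_\lambda$
over $K$. Since $L_\lambda$ is split over $K$, each of its parabolic
$K_1$-subgroups is $L_\lambda(K_1)$-conjugate to a standard one $Y$, which is
defined over $K$ \cite[21.12]{Bo}. So \eqref{spec}, with $X=L_\lambda$, shows
that $H$ is irreducible in $L_\lambda$ over $K_1$. By Lemma~\ref{irr}(b), applied
over $K_1$, the group $H$ is $G$-cr over $K_1$. \qed

\appendix
\section{Proof of the Birkhoff factorization}

For completeness we prove Lemma~\ref{birk}. The argument is the classical one of
choosing an extremal reduction to a Borel subgroup (cf.\ \cite{Ha}).

Write $\OO=\OO_\infty=\{f\in F:\deg f\le0\}$, where $\deg$ is the degree of the
numerator minus that of the denominator. Fix a Borel $K$-subgroup $B=TU$, with
root homomorphisms $u_\alpha$, and let $2\rho$ be the sum of the positive roots.
Let $x\in G(F)$ and $D=G(\OO)\,x\,G(K[z])$. It suffices to show that $D$ contains
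$\mu(z)$ for some cocharacter $\mu$. Indeed, if $x=b\,\mu(z)\,p$ and
$c=b(\infty)$, then $x=(bc^{-1})(c\mu(z)c^{-1})(cp)$ has the required form, after
changing the sign of the cocharacter.

\medskip\noindent\emph{Step 1: an extremal element.}
Since $G/B$ is projective and $G\to G/B$ is Zariski-locally trivial, we have
$G(F)=G(\OO)B(F)$. As $F^\times=\OO^\times z^{\mathbb Z}$, the set $D$ contains
elements $u\,\mu(z)$ with $u\in U(F)$ and $\mu$ a cocharacter of $T$.

The integers $\langle2\rho,\mu\rangle$ that occur are bounded below. To see this,
let $e$ span the $K$-line $\bigwedge^{\dim U}\Lie U$ in the representation
$\bigwedge^{\dim U}\Lie G$. Then $u\,\mu(z)\,e=z^{\langle2\rho,\mu\rangle}e$.
Define the degree of a vector to be the largest degree of its coordinates in a
$K$-basis. For $p\in G(K[z])$, the nonzero polynomial vector $pe$ has degree at
least $0$. Applying $x$ lowers degrees by at most a constant, and $G(\OO)$
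preserves degrees. This gives the bound. Choose $u\,\mu(z)\in D$ with
$\langle2\rho,\mu\rangle$ minimal.

\medskip\noindent\emph{Step 2: $\langle\alpha,\mu\rangle\le0$ for every simple
root $\alpha$.}
Suppose that $m=\langle\alpha,\mu\rangle>0$. Let $\varphi\colon\SL_2\to G$ be the
homomorphism attached to $\alpha$. Its image normalizes the group $U'$ generated
by the other positive root groups. Write $u=u'u_\alpha(f)$ with $u'\in U'(F)$.
Multiplying $u\,\mu(z)$ on the right by $u_\alpha(K[z])$ changes $f$ by an
arbitrary element of $z^mK[z]$, so we may assume that $d=\max(\deg f,0)<m$. Now
$D$ contains
\[
u\,\mu(z)\,\varphi\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=u'\,\varphi\begin{pmatrix}f&-1\\1&0\end{pmatrix}\,(\mu-m\alpha^\vee)(z).
\]
The elements $z^{-d}f$ and $z^{-d}$ lie in $\OO$, and one of them is a unit. So
they form the first column of some $\beta\in\SL_2(\OO)$, and
$\beta^{-1}\bigl(\begin{smallmatrix}f&-1\\1&0\end{smallmatrix}\bigr)$ is upper
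triangular with diagonal $(z^d,z^{-d})$. Multiplying on the left by
$\varphi(\beta)^{-1}$, we see that $D$ meets $U(F)\,\mu'(z)$, where
$\mu'=\mu-(m-d)\alpha^\vee$. As $\langle2\rho,\alpha^\vee\rangle=2$, this
contradicts minimality.

\medskip\noindent\emph{Step 3: removing $u$.}
List the positive roots $\alpha_1,\alpha_2,\dots$ in order of nondecreasing
height. Let $U_i$ be the normal subgroup of $U$ generated by the root groups of
$\alpha_i,\alpha_{i+1},\dots$. Suppose that $u\in u_{\alpha_i}(f)\,U_{i+1}(F)$.
By Step 2, $m=\langle\alpha_i,\mu\rangle\le0$, so $f=f_0+z^mf_1$ with
$f_0\in\OO$ and $f_1\in K[z]$. Then
\[
u_{\alpha_i}(-f_0)\;u\,\mu(z)\;u_{\alpha_i}(-f_1)\ \in\ D\cap U_{i+1}(F)\,\mu(z).
\]
By induction on $i$, we get $\mu(z)\in D$. \qed

\end{document}
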